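# Integrability of the nonhamiltonian (magnetic-type) interaction for all isotopic pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Euler formulas of every finite-dimensional isotopic pair are proved to be algebraically integrable, for all values of their parameters. They have a complete set of rational integrals and commuting symmetries. Each solution is meromorphic and is the image of a linear motion on a commutative algebraic group. For the pair of symmetric and skew-symmetric $n\times n$ matrices the integrals and symmetries are given explicitly, and the groups are identified up to isogeny with generalized Prym varieties. The case $n=3$ answers a question of Juriev. His coupled tops with different inertia operators are also integrated.

## I. Introduction

Two hamiltonian systems may interact through their Poisson brackets, the bracket of each depending on the state of the other. Juriev [1] described such an interaction by the following structure. All spaces below are finite-dimensional and, unless stated otherwise, complex. Real pairs are treated by complexification.

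**Definition 1** ([1]). An *isotopic pair* consists of spaces $V_1,V_2$ with trilinear operations $[X,Y]_A\in V_1$ and $[A,B]_X\in V_2$, where $X,Y\in V_1$ and $A,B\in V_2$. These are Lie brackets for each fixed subscript. They satisfy
$$2[X,Y]_{[A,B]_Z}=[[X,Z]_A,Y]_B+[[X,Y]_A,Z]_B+[[Z,Y]_A,X]_B-(A\leftrightarrow B)\tag{1}$$
and the same identity with the roles of $V_1$ and $V_2$ exchanged.

**Definition 2** ([1]). Let $W=V_1\oplus V_2$ and fix $\Omega=(\Omega^+,\Omega^-)\in W$. The *Euler formulas* are the equations
$$\dot X=[\Omega^+,X]_A,\qquad \dot A=[\Omega^-,A]_X.\tag{2}$$

In [1] they are integrated for one six-dimensional pair, the coupled rotators. For the pair of symmetric and skew-symmetric $3\times3$ matrices their integrability is left open. We prove it for all pairs.

Since no Poisson structure on $W$ is given, we use the nonhamiltonian notion of integrability due to Bogoyavlenskij [2], which is part (a) below. "Very general" means outside a countable union of proper subvarieties.

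**Theorem 1.** *Let $v$ be the vector field (2) for any isotopic pair and any $\Omega$. Let $\mathcal Y$ be $W$, or any irreducible invariant closed subvariety of $W$, and put $N=\dim\mathcal Y$.*

*(a) For some $k$ there are rational vector fields $w_1=v,w_2,\dots,w_k$ and rational functions $I_1,\dots,I_{N-k}$ on $\mathcal Y$, each family generically independent, such that $[w_i,w_j]=0$ and $w_iI_j=0$. (If $v$ vanishes on $\mathcal Y$, then $k=0$.)*

*(b) The Zariski closure of every trajectory is birational to a connected commutative algebraic group, on which $v$ is translation invariant. For a very general initial point this closure is a component of a common level of the $I_j$, and all the $w_i$ are translation invariant on it.*

*(c) Every solution is meromorphic on the whole complex $t$-plane.*

By Lie's theorem, (a) implies integrability by quadratures.

Isotopic pairs are anti-Jordan pairs and give rise to Lie superalgebras [3]. In that language (2) reads $\dot z=[\Omega,z^2]$, a form familiar for matrices from the Manakov and Bloch–Iserles equations [4]. The closest earlier work is by Bielawski [5]. He showed that a related cubic equation on any anti-Lie triple system with a quaternionic automorphism yields Nahm's equations. He also linearized it for $\mathfrak{gl}(n|m)$ when the Lax matrix is everywhere regular. The computation in 2.1 is essentially his, in another gauge.

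Solving Lax equations by tensoring with line bundles is classical [6]. Gavrilov [7] described the case of a fixed leading coefficient by generalized Jacobians. Nodal spectral curves were studied by Izosimov, and double curves by Hitchin, who found additional conserved quantities there [8].

These results do not give Theorem 1. For an arbitrary pair the spectral curve may have components of any multiplicity, its coefficients need not supply enough integrals, and the higher Lax flows need not preserve the phase space. Section II overcomes this by showing that the Lax flow is integrable on *every* irreducible invariant subvariety. Section III treats symmetric and skew-symmetric matrices explicitly, and Section IV treats the coupled tops.

## II. Euler formulas of an arbitrary isotopic pair

### 2.1. A faithful Lax representation

For $z=(X,A)\in W$ define $q(z)\in\operatorname{End}W$ by
$$q(z)(Y,B)=([X,Y]_A,\ [A,B]_X).$$
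The map $q$ is quadratic, $q(z)z=0$, and (2) reads $\dot z=-q(z)\Omega$.

Polarizing the Jacobi identity in the subscript gives
$$[[X,Y]_A,Z]_B-[[X,Z]_A,Y]_B-[[Z,Y]_A,X]_B+(A\leftrightarrow B)=0.$$
Subtracting this from the right side of (1), we obtain, as in [3],
$$[Z,[X,Y]_B]_A=[[Z,X]_A,Y]_B+[X,[Z,Y]_A]_B+[X,Y]_{[A,B]_Z}.$$
This identity and its counterpart in $V_2$ say that each $q(z)$ is a derivation of both operations. Equivalently,
$$dq_y\big(q(z)y\big)=[q(z),q(y)]\qquad(y,z\in W).\tag{3}$$

Put $z_\lambda=z+\lambda\Omega$. Since $q(z)z=0$, equation (2) is equivalent to $\dot z_\lambda=-\lambda^{-1}q(z)z_\lambda$. By (3) it is then equivalent to
$$\dot\Lambda=[\Lambda,\lambda^{-1}\Lambda(0)],\qquad 
\Lambda(\lambda)=\begin{pmatrix}q(z_\lambda)&\lambda z_\lambda\\0&0\end{pmatrix}\in\operatorname{End}(W\oplus\mathbb C).\tag{4}$$
Here $\Lambda$ has degree at most two in $\lambda$, and its coefficient at $\lambda^2$ is constant. The map $z\mapsto\Lambda$ is a closed embedding, because $z$ can be read from the last column.

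### 2.2. Lax flows with an arbitrary spectral curve

Let $\mathcal M$ be the affine space of $r\times r$ matrices $\Lambda=\Lambda_0+\dots+\lambda^d\Lambda_d$, where $d\ge1$ and $\Lambda_d$ is any fixed matrix. For a Laurent series $F$ in $\lambda^{-1}$, let $F_+$ be its polynomial part and let $F_-=F-F_+$. Put
$$u_{jl}(\Lambda)=[(\lambda^{-l}\Lambda^j)_+,\Lambda]=-[(\lambda^{-l}\Lambda^j)_-,\Lambda],\qquad 1\le j<r,\quad 1\le l\le dj.$$
The two expressions show that $u_{jl}$ is a vector field on $\mathcal M$. For other integers $l$ the same formula gives zero. Equation (4) is the field $u_{11}$ with $d=2$.

**Proposition 1.** *For every $\Lambda^\circ\in\mathcal M$ there are a connected commutative algebraic group $J$, a Zariski open set $U\subset J$ containing $0$, and a morphism $\Phi:U\to\mathcal M$ with $\Phi(0)=\Lambda^\circ$, such that:*

*(i) $\Phi$ carries a basis $\xi_{jl}$ of invariant vector fields on $J$ to the fields $u_{jl}$;*

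*(ii) the nonempty fibres of $\Phi$ are cosets of a closed subgroup $S\subset J$.*

*In particular, the fields $u_{jl}$ commute.*

*Proof.* Let $\chi=\det(\mu-\Lambda^\circ(\lambda))$. Let $\mathcal B$ be the sheaf of algebras on $\mathbb P^1$ which equals $\mathbb C[\lambda,\mu]/(\chi)$ over $\lambda\ne\infty$ and is generated by $\lambda^{-d}\mu$ over $\lambda\neq0$. Consider its subalgebra
$$\mathcal A=\mathcal O+\mathcal B(-\infty)\cong\mathcal O\oplus\bigoplus_{j=1}^{r-1}\mathcal O(-dj-1).$$
Then $C=\operatorname{Spec}\mathcal A$ is a projective curve, possibly reducible and nonreduced. It has a point $p$ defined by $\mathcal A\to\mathcal A/\mathcal B(-\infty)=\mathbb C$. We have $H^0(C,\mathcal O)=\mathbb C$, and the Čech cocycles $\lambda^{-l}\mu^j$ with $1\le j<r$, $1\le l\le dj$ give a basis $\xi_{jl}$ of $H^1(C,\mathcal O)$.

We use the following facts [9, §§8.1–8.4]. For a proper complex scheme with $H^0(\mathcal O)=\mathbb C$ and a marked point, $\operatorname{Pic}^0$ is a connected commutative algebraic group with Lie algebra $H^1(\mathcal O)$. It carries a universal line bundle trivialized along the marked point. Take $J=\operatorname{Pic}^0C$, and let $\mathcal N_a$, $a\in J$, be this family.

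Consider triples $(E,\theta,\iota)$, where

- $E$ is a vector bundle of rank $r$ on $\mathbb P^1$;
- $\theta:E\to E(d)$ has characteristic polynomial $\chi$;
- $\iota$ is a frame of $E|_\infty$ in which $\theta$ equals $\Lambda_d$.

If $E$ is trivial, $\iota$ extends uniquely to a global frame. So isomorphism classes of triples with trivial $E$ correspond bijectively to matrices in $\mathcal M$ with characteristic polynomial $\chi$.

By the Cayley–Hamilton theorem, $E$ is an $\mathcal A$-module, and $\mathcal A$ acts on $E|_\infty$ through evaluation at $p$. Since $C\to\mathbb P^1$ is finite, the family $\mathcal N$ is free of rank one over $\mathcal A$, locally on $\mathbb P^1\times J$. Hence $E\otimes_{\mathcal A}\mathcal N_a$ is locally isomorphic to $E$. It carries the operator $\theta\otimes1$, and its fibre at infinity is $E|_\infty\otimes\mathcal N_a|_p=E|_\infty$. Thus $J$ acts on the set of isomorphism classes of triples.

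Let $E_a$ be the image under $a$ of the triple defined by $\Lambda^\circ$. These bundles form an algebraic family of degree zero. So the set
$$U=\{a:E_a\text{ is trivial}\}=\{a:H^0(E_a(-1))=0\}$$
is open. By base change, the global frame extending $\iota$ depends regularly on $a\in U$. Define $\Phi(a)$ as the matrix of $\theta$ in this frame.

The fibres of $\Phi$ are cosets of the stabilizer $S=\Phi^{-1}(\Lambda^\circ)$. This is a locally closed subgroup, hence a closed one. That proves (ii).

Replacing $\Lambda^\circ$ by $\Phi(a)$ only translates $\Phi$, so it suffices to check (i) at $0$. Let $\varepsilon^2=0$ and $F=\lambda^{-l}(\Lambda^\circ)^j$. In the direction $\xi_{jl}$ the bundle acquires the transition matrix $1+\varepsilon F$. Its normalized global frame is $1-\varepsilon F_+$ over $\lambda\ne\infty$ and $1+\varepsilon F_-$ over $\lambda\ne0$. In this frame $\theta=\Lambda^\circ+\varepsilon[F_+,\Lambda^\circ]$. ∎

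**Corollary.** *Let $\mathfrak h$ be a linear space of constant combinations of the $u_{jl}$. Let $\Gamma$ be the Zariski closure of the local $\mathfrak h$-orbit of $\Lambda^\circ$. Then $\Gamma$ is birational to a connected commutative algebraic group on which the fields of $\mathfrak h$ are invariant. At a generic point of $\Gamma$, its tangent space lies in the span of the $u_{jl}$. The trajectories of the fields of $\mathfrak h$ are meromorphic on $\mathbb C$.*

*Proof.* Lift $\mathfrak h$ to $\operatorname{Lie}J$, and let $H$ be the Zariski closure of $\exp\mathfrak h$. It is a connected algebraic subgroup. By the identity theorem, the exponential of any neighbourhood of $0$ in $\mathfrak h$ is Zariski dense in $H$. Hence $\Gamma=\overline{\Phi(H\cap U)}$.

By (ii), $\Phi$ induces an injective dominant morphism from an open subset of $H/(H\cap S)$ to $\Gamma$. In characteristic zero such a morphism is birational. The statements about invariance and tangent spaces now follow from (i).

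A trajectory through $\Lambda^\circ$ has the form $\Phi(\exp t\xi)$. The entire curve $\exp t\xi$ leaves $U$ only at a discrete set of times, and the entries of $\Phi$ are regular functions on $U$. So the only singularities are poles. ∎

### 2.3. Integrals and symmetries: proof of Theorem 1

By (4) we may regard $\mathcal Y$ as a subvariety of $\mathcal M$, with $v$ the restriction of $u_{11}$. The Corollary gives (c) and the first statement of (b).

Let $\mathbb F=\mathbb C(\mathcal Y)$, let $\mathbb K=\{f\in\mathbb F:vf=0\}$, and put $k=\operatorname{trdeg}_{\mathbb K}\mathbb F$. Choose a transcendence basis $I=(I_1,\dots,I_{N-k})$ of $\mathbb K$ over $\mathbb C$. Let $\Gamma_y$ denote the closure of the trajectory of $y$.

*Step 1: $\dim\Gamma_y=k$ for very general $y$.* This is a theorem of Bonnet. We include a short proof by Wronskians, in the spirit of Pereira [10].

Let $f_1,\dots,f_s$ be the monomials of degree at most $e$ in the coordinates. Consider the matrix $(v^if_j)$, $i\ge0$. By the Wronskian criterion, its rank over $\mathbb F$ is the dimension of the $\mathbb K$-span of the $f_j$. By Taylor's formula, its rank at $y$ is the dimension of the $\mathbb C$-span of the $f_j|_{\Gamma_y}$.

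For very general $y$ these ranks agree for all $e$. Thus $\mathbb C[\Gamma_y]$ has the same Hilbert function as the $\mathbb K$-subalgebra of $\mathbb F$ generated by the coordinates. The latter has dimension $k$.

*Step 2: the tangent spaces of the levels.* Let $\mathcal Y^\circ$ be the open set of smooth points at which $I$ is regular and submersive. Its fibres under $I$ are smooth of dimension $k$. By Step 1, for very general $y$ the set $\Gamma_y\cap\mathcal Y^\circ$ is a component of such a fibre.

The set of points of $\mathcal Y^\circ$ where $\ker dI$ lies in the span of the $u_{jl}$ is constructible. By the Corollary it contains a dense subset of each very general $\Gamma_y$. So it is dense in $\mathcal Y$ and contains a nonempty open set.

Consequently, every element of the $k$-dimensional $\mathbb F$-space $\operatorname{Der}_{\mathbb K}\mathbb F$ is a combination of the $u_{jl}|_{\mathcal Y}$ with coefficients in $\mathbb F$. The individual $u_{jl}$ need not be tangent to $\mathcal Y$.

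*Step 3: the coefficients can be chosen to be integrals.* Renumber the fields $u_{jl}$ as $u_1,\dots,u_\nu$, with $u_1=u_{11}$. Put
$$\mathcal T=\Big\{c\in\mathbb F^\nu:\ \sum c_iu_i\text{ is tangent to }\mathcal Y\text{ and annihilates }\mathbb K\Big\}.$$
Since the $u_i$ commute on $\mathcal M$, we have $[v,\sum c_iu_i]=\sum(vc_i)u_i$. Hence the $\mathbb F$-space $\mathcal T$ is stable under $v$, applied to each coordinate.

Take the basis of $\mathcal T$ in reduced row echelon form. If $c$ is one of its rows, then $vc\in\mathcal T$ vanishes at all pivot positions, so $vc=0$. Thus $\mathcal T$ has a basis in $\mathbb K^\nu$.

For $c,c'\in\mathcal T\cap\mathbb K^\nu$ the corresponding fields $w,w'$ satisfy
$$[w,w']=\sum_i(wc_i'-w'c_i)u_i=0$$
on $\mathcal Y$, because both annihilate $\mathbb K$. These commuting fields include $v$, and by Step 2 they span $\operatorname{Der}_{\mathbb K}\mathbb F$. Choosing a basis among them proves (a).

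Finally, identify a very general $\Gamma_y$ with its group, and expand $w_i$ in a basis of invariant fields. Since $[v,w_i]=0$, the coefficients are rational integrals of $v$. They are constant, because the one-parameter subgroup of $v$ is Zariski dense. This completes (b). ∎

**Remark.** Only (3) and $q(z)z=0$ were used. Therefore Theorem 1 also holds for $\dot z=\frac12[\Omega,[z,z]]$ on the odd part of any finite-dimensional Lie superalgebra, regarded as an ordinary vector space, with $\Omega$ odd.

## III. The isotopic pair of symmetric and skew-symmetric matrices

### 3.1. Explicit integrals and symmetries

Let $V_1$ and $V_2$ consist of the symmetric and the skew-symmetric $n\times n$ matrices, with $n\ge3$. Write $\Omega=(P,Q)$ and $m=\lfloor n/2\rfloor$. The Euler formulas are
$$\dot X=PAX-XAP,\qquad \dot A=QXA-AXQ.\tag{5}$$
The group $GL_n$ acts by automorphisms of the pair. The infinitesimal action is
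$$g\cdot(X,A)=(gX+Xg^T,\,-g^TA-Ag),$$
and $q(z)$ is the action of $R=XA$. Since $R^T=-AX$,
$$\det(\mu-R)=\mu^{n-2m}(\mu^{2m}+c_1\mu^{2m-2}+\dots+c_m).$$

Define
$$h_0=\det X,\qquad h_j=c_j,\qquad f_j=R^{2j-1}\qquad(1\le j\le m),$$
except that for even $n$ we take
$$h_m=\operatorname{Pf}A,\qquad f_m=h_0h_mR^{-1}=(\operatorname{Pf}A\cdot A^{-1})\operatorname{adj}X.$$
All of these are homogeneous polynomials in $z$. The $h_i$ are $SL_n$-invariant. The $f_j$ are traceless and satisfy $f_j(z)\cdot z=0$. Their degrees $e_i=\deg h_i$ and $d_j=\deg f_j$ satisfy
$$\sum d_j=m(n-1),\qquad \sum e_i=n^2-m(n-1).\tag{6}$$

Expand $h_i(z_\lambda)=\sum h_{is}\lambda^s$ and $f_j(z_\lambda)=\sum f_{js}\lambda^s$. Define polynomial vector fields
$$w_{jl}=-f_{j,l-1}\cdot\Omega,\qquad 1\le l\le d_j.$$
Then $w_{11}$ is the field (5). Call $\Omega$ *regular* if $\det P\ne0$ and $PQ$ has simple spectrum.

**Theorem 2.** *Let $\Omega$ be regular.*

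*(a) The $m(n-1)$ fields $w_{jl}$ commute and preserve the $n^2-m(n-1)$ polynomials $h_{is}$, $0\le s<e_i$. Both families are independent at every point of a generic common level of the $h_{is}$.*

*(b) Each component of a generic level is birational to an algebraic group on which the $w_{jl}$ are invariant. This group is isogenous to the generalized Prym variety of the curve*
$$\mu^{2m}+c_1(z_\lambda)\mu^{2m-2}+\dots+c_m(z_\lambda)=0\tag{7}$$
*for the involution $\sigma:\mu\mapsto-\mu$. That variety is an extension of an abelian variety of dimension $m(n-2)$ by $(\mathbb C^*)^m$.*

*(c) If $P,Q$ are real and $P$ is positive definite, all real levels are compact. The components of the generic ones are tori of dimension $m(n-1)$ with quasiperiodic motion.*

The generalized Prym variety is defined in Step 3 below. Such varieties also occur for the Neumann systems on Stiefel varieties, and hamiltonian systems built on the brackets $[A,B]_{X+\lambda}$ are known as well [11]. Nonregular $\Omega$ are covered by Theorem 1.

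### 3.2. Proof of Theorem 2

*Step 1: conservation and commutativity.* Let $F=\lambda^{-l}f_j(z_\lambda)$. The expression $F_+\cdot z_\lambda=-F_-\cdot z_\lambda$ is polynomial in $\lambda$ and tends to $w_{jl}$ at infinity. Hence it equals $w_{jl}$. So this field moves each $z_\lambda$ within its $SL_n$-orbit, and it preserves the $h_{is}$.

Now apply 2.2, with $d=1$ and $r=2n$, to
$$\Lambda=\begin{pmatrix}0&X+\lambda P\\A+\lambda Q&0\end{pmatrix}.$$
A matrix $g$ acts on $\Lambda$ by commutation with $\operatorname{diag}(g,-g^T)$. For $g=R(z_\lambda)^{2j-1}$ this block matrix is $\Lambda^{4j-2}$. Thus the fields $u_{4j-2,l}$, $j\le m$, are tangent to $W$ and preserve the $h_{is}$. They equal $w_{jl}$ unless $n$ is even and $j=m$.

In that remaining case $c_m=h_0h_m^2$, and the Cayley–Hamilton theorem gives
$$h_mf_m=-(R^{2m-1}+c_1R^{2m-3}+\dots+c_{m-1}R).$$
Regularity implies $\operatorname{Pf}Q\ne0$. Expanding $1/h_m(z_\lambda)$ at infinity therefore expresses $w_{ml}$ through the $u_{4j-2,s}$, with coefficients polynomial in the $h_{is}$. It follows that all the $w_{jl}$ commute, and that on each level they are constant combinations of the Lax fields.

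*Step 2: independence of the integrals.* Call $y\in W$ good if $dh_0,\dots,dh_m$ are independent at $y$. This property is $GL_n$-invariant.

We use Kostant's results [12]. In a semisimple Lie algebra, the differentials of the basic invariants are independent at every regular element, that is, every element whose centralizer has dimension equal to the rank. The nonregular elements have codimension at least two.

A point with $\det X\ne0$ can be moved to $X=1$. There $h_1,\dots,h_m$ restrict to basic invariants of $\mathfrak{so}_n$, while $dh_0$ is nonzero and vanishes on $V_2$. So the points that are not good have codimension at least two in $\{\det X\neq0\}$. Moreover $\Omega$ is good, and for large $\lambda$ the stabilizer of $z_\lambda$ in $\mathfrak{sl}_n$ has dimension $m$.

The irreducible hypersurface $\det X=0$ also contains a good point. To see this, take $X=\operatorname{diag}(1,\dots,1,x)$. Let $A$ be block diagonal with skew $2\times2$ blocks with entries $\pm a_1,\dots,\pm a_m$, followed by a zero if $n$ is odd. Then $h_0=x$, and:

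- for odd $n$, the $c_j$ are the elementary symmetric functions of $a_1^2,\dots,a_m^2$;
- for even $n$, they are those of $a_1^2,\dots,a_{m-1}^2,xa_m^2$, and $h_m=a_1\cdots a_m$.

In both cases the Jacobian is nonzero at $x=0$ if the $a_i^2$ are distinct and nonzero.

Hence the points that are not good have codimension at least two in $W$. For generic $z$, every $z_\lambda$ is therefore good. The differentials at $z_\lambda$ then define a surjection of bundles on $\mathbb P^1$,
$$W\otimes\mathcal O\to\bigoplus_i\mathcal O(e_i-1),$$
whose kernel $\mathcal K$ has rank $n^2-m-1$.

The map $\mathfrak{sl}_n\otimes\mathcal O(-1)\to\mathcal K$, $g\mapsto g\cdot z_\lambda$, has this same generic rank. So its cokernel is torsion, and $H^1(\mathcal K)=0$. Therefore $W\to\bigoplus H^0(\mathcal O(e_i-1))$ is onto. This map is the differential of $(h_{is})$ at $z$. Thus $(h_{is})$ is dominant, and by generic smoothness it is submersive along a generic level.

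*Step 3: the curve.* Fix a generic level and write $h_i$ for $h_i(z_\lambda)$. By Step 2, the coefficients $h_{is}$ with $s<e_i$ are generic. Let $\pi:\Sigma\to\mathbb P^1$ be the smooth projective model of (7). The fibre $D=\pi^{-1}(\infty)$ consists of $2m$ points, at which $\mu/\lambda^2$ takes the nonzero eigenvalues of $PQ$. Put $\varphi_j=\mu^{2j-1}$, except that $\varphi_m=h_0h_m/\mu$ for even $n$.

For odd $n$ the affine curve (7) is smooth, by Sard's theorem applied to the constant term of $c_m$.

For even $n$ the same argument with $c_{m-1}$ shows smoothness where $\mu\ne0$. Near $\mu=0$ the equation is $\mu^2\cdot(\text{unit})=h_0h_m^2$. So the only singularities are nodes at the $m$ zeros of $h_m$. We have
$$\varphi_m^2=-h_0(\mu^{2m-2}+\dots+c_{m-1}).$$
Hence $\varphi_m$ is integral and takes opposite nonzero values on the two branches of each node. The normalization is therefore obtained by adding $\mathbb C[\lambda]\varphi_m$ to the coordinate ring. By (7), $\mu^{2m-1}$ is a $\mathbb C[\lambda]$-combination of the $\varphi_j$.

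In both cases the $\varphi_j$ form a $\mathbb C[\lambda]$-basis of the $\sigma$-odd regular functions on $\Sigma\setminus D$. By Vandermonde's determinant, the $\lambda^{-d_j}\varphi_j$ form a basis at infinity. Thus
$$(\pi_*\mathcal O_\Sigma)^{\rm odd}=\bigoplus_{j=1}^m\mathcal O(-d_j),\qquad 
(\pi_*\mathcal O_\Sigma)^{\rm even}=\bigoplus_{j=0}^{m-1}\mathcal O(-4j).$$
It follows that $\Sigma$ is connected, and that the classes of $\lambda^{-l}\varphi_j$, $1\le l\le d_j$, form a basis of $H^1(\Sigma,\mathcal O(-D))^{\rm odd}$.

Let $J(\Sigma,D)$ be the group of line bundles of degree zero trivialized on $D$. The generalized Prym variety $\Pi$ is the identity component of the kernel of $1+\sigma$ in this group. Its Lie algebra is the odd cohomology just computed. Its toric part is the odd part of $(\mathbb C^*)^{2m}/\mathbb C^*$, which has dimension $m$. By (6), its abelian quotient has dimension $m(n-2)$.

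*Step 4: independence of the fields and linearization.* For any $z$ on the level, the $\mu$-eigenvectors of $R=R(z_\lambda)$ define a line subbundle $\mathcal E_z\subset\mathcal O_\Sigma^n$. Its fibres on $D$ are eigenlines of $PQ$. They do not depend on $z$, and we trivialize them once and for all.

Let $w=\sum b_{jl}w_{jl}$ with constant $b_{jl}$, and put
$$F=\sum b_{jl}\lambda^{-l}f_j(z_\lambda),\qquad \varphi=\sum b_{jl}\lambda^{-l}\varphi_j.$$
Then $F$ acts on $\mathcal E_z$ by $\varphi$, and $wR=[F_+,R]=-[F_-,R]$.

Suppose that $w(z)=0$. Then $F_\pm$ commute with $R$, so they act on $\mathcal E_z$ by functions $\psi_\pm$ with sum $\varphi$. Here $\psi_+$ is regular over $\lambda\ne\infty$, while $\psi_-$ is regular over $\lambda\ne0$ and vanishes on $D$. So the class of $\varphi$ is zero, and all $b_{jl}=0$ by Step 3. This completes (a).

By (a), (6) and Step 1, a component of the level is the closure of a local orbit of constant combinations of Lax fields. By the Corollary it is birational to a group $G$ on which the $w_{jl}$ form a basis of invariant fields.

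Consider the rational map $z\mapsto\mathcal E_z$ from $G$ to a translate of $J(\Sigma,D)$. We compute its differential in the usual way [6]. To first order along $w$, the matrices $1+\varepsilon F_+$ and $1-\varepsilon F_-$ carry $\mathcal E_z$ to the deformed bundle over the two charts. The second is the identity on $D$, and their ratio acts by $1+\varepsilon\varphi$. So $w$ goes to the invariant field given, up to a common sign, by the class of $\varphi$.

A rational map of commutative groups that takes invariant fields to invariant fields is a translate of a homomorphism. Ours takes a basis of $\operatorname{Lie}G$ to a basis of $\operatorname{Lie}\Pi$. It therefore gives an isogeny $G\to\Pi$, proving (b).

*Step 5: real motion.* We may assume $P=1$. The integrals $h_{0s}$ fix the spectrum of $X$, so $X$ is bounded on a level. For a fixed large real $\lambda$, the matrix $X+\lambda$ is uniformly positive definite there. The integral
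$$c_1(z_\lambda)=\tfrac12\big\|(X+\lambda)^{1/2}(A+\lambda Q)(X+\lambda)^{1/2}\big\|^2,$$
with the Frobenius norm, then bounds $A$. A compact connected manifold with a global frame of commuting fields is a torus on which their flows are linear. This proves (c). ∎

### 3.3. The case of $3\times3$ matrices

Put $X=M$, and define vectors $L,\omega$ by $Ax=x\times L$ and $Qx=\omega\times x$. Then (5) becomes
$$\dot L_a=\epsilon_{bcd}\,\omega_bL_cM_{ad},\qquad 
\dot M_{ab}=\epsilon_{cde}\,(P_{ac}M_{bd}+P_{bc}M_{ad})L_e.$$
This is the nine-dimensional system of [1, §4.1]. Its seven integrals are the nonconstant coefficients of
$$\det(M+\lambda P),\qquad \big\langle L-\lambda\omega,\ \operatorname{adj}(M+\lambda P)(L-\lambda\omega)\big\rangle.$$
For regular $\Omega$, its generic motion is linear on an extension of an elliptic curve by $\mathbb C^*$.

The solution has a classical meaning. Normalize $P=1$, and define $g(t)\in SO_3$ by $\dot g=Ag$, $g(0)=1$. Since $\dot M=[A,M]$, we have $M=gM_0g^{-1}$ with $M_0=M(0)$. The vectors $\gamma=g^{-1}\omega$ and $\ell=g^{-1}L$ satisfy
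$$\dot\gamma=\ell\times\gamma,\qquad \dot\ell=M_0(\gamma\times\ell).$$
Hence $\kappa=\ell+M_0\gamma$ is constant, and
$$\dot\gamma=\gamma\times(M_0\gamma-\kappa).$$
This is the Zhukovsky–Volterra gyrostat, which is solved in elliptic functions [13]. The relation $g\gamma=\omega$ determines $g$ up to a rotation about $\omega$, whose angle is found by one quadrature. Then $M=gM_0g^{-1}$ and $L=g(\kappa-M_0\gamma)$.

## IV. Coupled Euler–Arnold tops with different inertia operators

For quadratic hamiltonians, [1, §2.2] considers the equations
$$\dot A=\langle T_1A,B\rangle A-\langle T_1A,A\rangle B,\qquad 
\dot B=\langle T_2B,B\rangle A-\langle T_2B,A\rangle B.$$
They are integrated there for $T_1=T_2$, and the case $T_1\ne T_2$ is posed as a problem. It reduces to one quadrature.

If $A$ and $B$ are proportional, they are at rest. Otherwise the plane that they span is invariant. Choose an area form $\varpi$ on this plane, and define operators $K_i$ on it by $\varpi(K_ix,y)=\langle T_ix,y\rangle$. The identity $\varpi(A,B)x=\varpi(x,B)A-\varpi(x,A)B$ turns the equations into
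$$\dot A=\varpi(A,B)K_1A,\qquad \dot B=\varpi(A,B)K_2B.$$
Their general solution is therefore
$$A=e^{\tau K_1}A_0,\qquad B=e^{\tau K_2}B_0,\qquad 
t=\int_0^\tau\frac{ds}{\varpi(e^{sK_1}A_0,\,e^{sK_2}B_0)}.$$

For example, take scalar operators $T_1=\alpha$, $T_2=\alpha+1$ and orthonormal $A_0,B_0$, with $\varpi(A_0,B_0)=1$. Then $\dot\tau=\cos\tau$, so
$$e^{i\tau}=\frac{1+i\tanh(t/2)}{1-i\tanh(t/2)},\qquad \langle A,A_0\rangle=\cos\alpha\tau.$$
For irrational $\alpha$ this solution has infinitely many branches. Thus Theorem 1(c) does not extend from the Euler formulas to quadratic hamiltonians.

## V. Conclusions

The axioms of an isotopic pair by themselves imply the algebraic integrability of its Euler formulas. No semisimplicity of the pair and no genericity of the parameters is needed. For a general pair the integrals and symmetries are obtained by an existence argument. For symmetric and skew-symmetric matrices of any size $n\ge3$ with regular parameters they are explicit polynomials, and for $n=3$ the motion is that of a gyrostat. The oscillator chains of [1] are not Euler formulas, and their integrability is not decided here.
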